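\documentclass[orivec]{llncs}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage{enumitem}
\usepackage{cite}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newcommand{\df}[1]{{\it #1}}
\newcommand{\Sh}{{\ensuremath{\mathcal{S}}}}
\newcommand{\Qh}{{\ensuremath{\mathcal{Q}}}}

\let\doendproof\endproof
\renewcommand\endproof{~\hfill\qed\doendproof}

\newtheorem{conj}{Conjecture}
\newenvironment{again}[1]
{\par\medskip\noindent{\bf Theorem~\ref{#1}.}\ \itshape\ignorespaces}{\par\medskip}

\begin{document}

\title{Mixed Linear Layouts of Planar Graphs:\\ A Short Proof of the Lower Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A mixed $1$-stack $1$-queue layout orders the vertices of a graph and splits its edges into two sets, one without crossing pairs and one without nested pairs. Heath and Rosenberg conjectured that all planar graphs have such layouts. In 2017, Pupyrev found a counterexample and verified it by a case analysis.

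We give a short proof that needs no case analysis and applies to a $135$-vertex subgraph of his example. The same lemmas yield brief proofs of two later strengthenings: the conjecture fails for $2$-trees and for bipartite planar graphs.
\end{abstract}

\section{Introduction}

Given a linear order of the vertices of a graph, a \df{stack} is a set of pairwise non-crossing edges, and a \df{queue} is a set of pairwise non-nested edges. With a suitable order, the edges of a planar graph can be divided into four stacks~\cite{Yan89}, or into a bounded number of queues~\cite{DJMMUW20}. A \df{mixed $1$-stack $1$-queue layout}, or \df{mixed layout} for short, divides the edges into one stack and one queue over the same order. The following conjecture dates from 1992.

\begin{conj}[Heath and Rosenberg~\cite{HR92}]
\label{conj:HR}
All planar graphs have mixed layouts.
\end{conj}

Pupyrev~\cite{Pup17} refuted it with a graph on $173$ vertices. The aim of this paper is a simpler proof of his theorem. We work with a subgraph of his example, so the proof covers that example too.

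\begin{theorem}
\label{thm:ce}
Some planar graph on $135$ vertices has no mixed layout.
\end{theorem}

The conjecture is now known to fail in two narrower classes. Neither result is used for Theorem~\ref{thm:ce}, but both follow quickly from our lemmas.

\begin{theorem}[Angelini et al.~\cite{ABKM20}]
\label{thm:tree}
Some $2$-tree has no mixed layout.
\end{theorem}

\begin{theorem}[F\"orster et al.~\cite{FKMPR23}]
\label{thm:bip}
Some $2$-degenerate bipartite planar graph has no mixed layout.
\end{theorem}

\paragraph{Proof Ideas and Organization.}

The counterexample consists of many gadgets attached to two vertices, $A$ and $B$. The proof in~\cite{Pup17} selects four gadgets placed alike with respect to $A$ and $B$. It then treats four possible placements separately, supported by three lemmas, the last of which tracks how the edges of several gadgets interleave.

We examine a single gadget. We group the neighbors of $A$ and $B$ by the way they are attached, and discard the first and the last vertex of each group. Some gadget loses no vertex. Its two neighbors of $A$ and $B$ are then flanked by discarded vertices, whose edges force the edge between the two into the queue, and this at once produces a crossing in the stack. Both the four cases and the interleaving argument disappear.

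Section~\ref{sect:ce} contains the whole proof of Theorem~\ref{thm:ce} and uses no outside result. Section~\ref{sect:sub} derives Theorems~\ref{thm:tree} and~\ref{thm:bip}, and Section~\ref{sect:disc} comments on the sizes of the examples.

\paragraph{Related Work.}

The earlier proofs known to us are those of~\cite{Pup17,ABKM20,FKMPR23}, and we borrow from each. The gadget and the terms \df{twin} and \df{connector} are Pupyrev's. So is the idea of trapping two twins under both stack and queue edges~\cite[Lemma~2]{Pup17}, of which our Lemma~\ref{lm:trap}(b) is a variant.

Angelini et al.~\cite{ABKM20} prove Theorem~\ref{thm:tree} with five lemmas and a final analysis of six configurations. We use their classification of common neighbors. Parts (a) and (b) of our Lemma~\ref{lm:count} are essentially their Lemmas~1 and~3, and their ``smiley faces'' and forbidden patterns rest on nestings and crossings like those in our Lemmas~\ref{lm:side} and~\ref{lm:trap}. The recursive construction for Theorem~\ref{thm:bip} is modeled on that of F\"orster et al.~\cite{FKMPR23}. What we add is the choice of two twins that are both flanked, together with a form of these local observations that holds wherever $A$ and $B$ lie.

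\section{A Short Refutation of Conjecture~1}
\label{sect:ce}

We write $[v_1,\dots,v_k]$ for $v_1<\dots<v_k$. In the order $[a,b,c,d]$, edges $(a,c)$ and $(b,d)$ \df{cross}, while $(a,d)$ \df{covers} $(b,c)$, and the latter two edges \df{nest}. A mixed layout partitions the edges into a stack $\Sh$, with no crossing pair, and a queue $\Qh$, with no nested pair. Reversing the order preserves these conditions. If the vertices are placed in order around a circle, then two edges cross exactly when their chords do.

The graph $G$ has two vertices, $A$ and $B$, and $19$ disjoint pairs of \df{twins}. Every twin is adjacent to $A$, to $B$, and to its partner. Each pair also has five \df{connectors} of its own, which are adjacent to the two twins only; see Fig.~\ref{fig:main}(a). To draw $G$ without crossings, put the pairs one after another on a horizontal line, with $A$ above and $B$ below, and put the connectors close to the edge joining their twins. The graph has $2+19\cdot 7=135$ vertices. The example in~\cite{Pup17} is the same with seven connectors per pair.

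\begin{figure}[t]
\centering
\begin{tikzpicture}[dot/.style={circle,fill,inner sep=1.4pt}]
  \node[dot,label=above:$A$] (A) at (0,1.4) {};
  \node[dot,label=below:$B$] (B) at (0,-1.2) {};
  \node[dot,label=left:$s$] (s) at (-1.3,0) {};
  \node[dot,label=right:$t$] (t) at (1.3,0) {};
  \draw (s)--(A)--(t)--(B)--(s)--(t);
  \foreach \y in {-0.7,-0.35,0.3,0.6,0.9}{
    \node[dot,inner sep=1pt] (c) at (0,\y) {};
    \draw (s)--(c)--(t);}
  \node at (0,-2.1) {(a)};
  \begin{scope}[xshift=3.4cm]
    \fill[black!12] (2.3,-0.15) rectangle (4.5,0.15);
    \node[dot,label=above:$u$] (u) at (0,0) {};
    \node[dot,label=left:$v$] (v) at (1,0) {};
    \node[dot,label=below right:$x^-$] (m) at (2.2,0) {};
    \node[dot,label=below:$x$] (x) at (3.4,0) {};
    \node[dot,label=right:$x^+$] (p) at (4.6,0) {};
    \node at (3.3,0.4) {$I(x)$};
    \draw[blue,thick] (v) to[bend left=65] (m);
    \draw[blue,thick] (v) to[bend left=75] (p);
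    \draw[red,thick,dashed] (u) to[bend right=55] (m);
    \draw[red,thick,dashed] (u) to[bend right=70] (p);
    \node at (2.3,-2.1) {(b)};
  \end{scope}
\end{tikzpicture}
\caption{(a)~One of the $19$ gadgets of $G$. (b)~The spokes flanking a mixed inner vertex $x$, for one placement of the poles. Stack edges are solid and queue edges are dashed.}
\label{fig:main}
\end{figure}

Consider a mixed layout of any graph. Fix two vertices $u$ and $v$, the \df{poles}, and a set $X$ of common neighbors of them. The \df{spokes} of $x\in X$ are $(u,x)$ and $(v,x)$. We call $x$ a \df{stack vertex} if both spokes are in $\Sh$, a \df{queue vertex} if both are in $\Qh$, and \df{mixed} otherwise. The \df{type} of $x$ records whether $(u,x)\in\Sh$, whether $(v,x)\in\Sh$, and whether $x$ lies before, between, or after the poles.

A vertex $x\in X$ is \df{inner} if it is neither the first nor the last vertex of its type. We then denote these first and last vertices by $x^-$ and $x^+$, and the set of all vertices of the graph strictly between them by $I(x)$; see Fig.~\ref{fig:main}(b). Note that $I(x)$ contains $x$ and no pole, and that $x^-$ and $x^+$ are not inner.

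We give the main argument first. The three lemmas it uses follow it.

\begin{again}{thm:ce}
Some planar graph on $135$ vertices has no mixed layout.
\end{again}

\begin{proof}
Suppose that $G$ has a mixed layout. Take $A$ and $B$ as the poles, and let $X$ be the set of twins. At most $18$ twins are not inner (Lemma~\ref{lm:count}(c)), so some pair $s,t$ consists of two inner vertices. Each of them has a spoke in $\Qh$.

The edges joining $s$ and $t$ to their connectors are not all in $\Sh$ (Lemma~\ref{lm:count}(a), with poles $s,t$). Say that $s$ has a queue edge to a connector. Then $s$ is mixed (Lemma~\ref{lm:side}). Neither $t$ nor a connector is among $A,B,s^-,s^+$, so Lemma~\ref{lm:trap} applies to them. Since $s$ and $t$ share five connectors, it gives $t\notin I(s)$, and hence $(s,t)\in\Qh$.

Reversing the order if necessary, assume $s<t$. Now $s$ has a queue edge going right and $t$ has one going left. By Lemma~\ref{lm:side}, every queue spoke of $s$ goes left and every queue spoke of $t$ goes right. Thus, up to the names of the poles, the order is $[A,s,t,B]$, and the spokes $(s,B)$ and $(A,t)$ are both in $\Sh$. But they cross.
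\end{proof}

The lemmas hold for any mixed layout of any graph, with any poles $u,v$ and any set $X$ of their common neighbors.

\begin{lemma}
\label{lm:count}
The set $X$ contains
\begin{enumerate}[label={\rm(\alph*)}]
\item at most two stack vertices;
\item at most two queue vertices that are not between the poles;
\item at most $18$ vertices that are not inner.
\end{enumerate}
Moreover, an inner vertex is either mixed or a queue vertex between the poles.
\end{lemma}

\begin{proof}
(a)~The poles cut the circle into two arcs. Among any three vertices of $X$, two lie on the same arc, say in the order $u,x,y,v$. Then $(u,y)$ crosses $(x,v)$.

(b)~Let $u<v$. In the order $[u,v,x,y]$, spoke $(u,y)$ covers $(v,x)$. So at most one queue vertex follows both poles, and likewise at most one precedes both.

(c)~Parts (a) and (b) account for five of the twelve types. These five types contain at most four vertices altogether, none of them inner, which proves the last assertion. Each of the other seven types has at most two vertices that are not inner, and $4+7\cdot2=18$.
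\end{proof}

\begin{lemma}
\label{lm:side}
Let $x$ be an inner vertex with a spoke $(u,x)\in\Qh$. For every other edge $(x,y)\in\Qh$, the vertices $u$ and $y$ lie on opposite sides of $x$. In particular, an inner vertex incident to a queue edge that is not a spoke is mixed.
\end{lemma}

\begin{proof}
By symmetry, the order is $[u,x^-,x,x^+]$. Both $(u,x^-)$ and $(u,x^+)$ are in $\Qh$. If $y<u$, then $(y,x)$ covers $(u,x^-)$. If $u<y<x$, then $(u,x^+)$ covers $(y,x)$. Hence $y>x$. Finally, an inner vertex that is not mixed has a queue spoke on each side by Lemma~\ref{lm:count}, so it has no further queue edge.
\end{proof}

\begin{lemma}
\label{lm:trap}
Let $x$ be a mixed inner vertex. In the graph obtained by deleting $u,v,x^-,x^+$, the following hold:
\begin{enumerate}[label={\rm(\alph*)}]
\item an edge with both endpoints in $I(x)$ is in $\Sh$, and an edge with exactly one endpoint in $I(x)$ is in $\Qh$;
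\item any two vertices of $I(x)$ have at most four common neighbors.
\end{enumerate}
\end{lemma}

\begin{proof}
(a)~Say $(u,x)\in\Qh$ and $(v,x)\in\Sh$. An edge within $I(x)$ is covered by the longer of the queue edges $(u,x^-)$ and $(u,x^+)$. On the circle, the stack edges $(v,x^-)$ and $(v,x^+)$ separate $I(x)$ from all other remaining vertices, so an edge leaving $I(x)$ crosses one of them.

(b)~Regard the two vertices as a new pair of poles. By (a), a common neighbor in $I(x)$ is a stack vertex, and a common neighbor outside $I(x)$ is a queue vertex that is not between the new poles. Lemma~\ref{lm:count} allows at most two of each.
\end{proof}

\section{Mixed Layouts of 2-Trees and Bipartite Planar Graphs}
\label{sect:sub}

Both graphs of this section are built in rounds. Every new vertex is a \df{child} of two older vertices and is joined to both. When we call a vertex inner or mixed, or speak of its spokes, the poles are its two parents and $X$ is the set of children of these two parents.

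Recall that a \df{$2$-tree} is obtained from a single edge by repeatedly adding a vertex adjacent to both ends of an existing edge.

\begin{again}{thm:tree}
Some $2$-tree has no mixed layout.
\end{again}

\begin{proof}
Start with an edge in round $0$. In each of rounds $1,\dots,5$, give $19$ children to every edge created in the preceding round. Suppose that the resulting $2$-tree has a mixed layout. By Lemma~\ref{lm:count}, every edge of rounds $0,\dots,4$ has an inner child, and that child has a queue spoke. We make two observations.
\begin{enumerate}[label=(\roman*)]
\item If $e$ is a queue spoke of an inner vertex $x$, then every inner child $y$ of $e$ is mixed. Otherwise $y$ is a queue vertex between the ends of $e$, and $(x,y)$ violates Lemma~\ref{lm:side}.
\item If $x$ is a mixed inner vertex, and a neighbor $y$ of $x$ is created after $x$ but before round $5$, then $(x,y)\in\Qh$. Indeed, the edge $(x,y)$ has $19$ children, so Lemma~\ref{lm:trap} gives $y\notin I(x)$ and then $(x,y)\in\Qh$.
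\end{enumerate}
Let $x_1$ be an inner child of the initial edge, and for $i=1,2,3$ let $x_{i+1}$ be an inner child of a queue spoke of $x_i$. By (i), the vertices $x_2,x_3,x_4$ are mixed. By (ii), the unique queue spoke of $x_3$ is $(x_2,x_3)$, so the parents of $x_4$ are $x_2$ and $x_3$. By (ii) again, both spokes of $x_4$ are in $\Qh$, although $x_4$ is mixed.
\end{proof}

A graph is \df{$2$-degenerate} if it can be built by adding vertices one at a time, each with at most two earlier neighbors.

\begin{again}{thm:bip}
Some $2$-degenerate bipartite planar graph has no mixed layout.
\end{again}

\begin{proof}
Start with a pair $P_0$ of non-adjacent vertices in round $0$. In each of rounds $1,\dots,4$, give $38$ children to every pair of the preceding round, and group them into $19$ new pairs. The graph is $2$-degenerate, and the parity of the round is a bipartition. To see planarity, join each newest pair by a temporary edge. A round replaces this edge by a copy of $G$ without connectors, drawn with $A$ and $B$ on the outer face, whose edges between twins are the new temporary edges.

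Suppose that there is a mixed layout. By Lemma~\ref{lm:count}, for $i=1,2,3$ we can choose a pair $P_i$ consisting of two inner children of $P_{i-1}$. If $\{s,t\}$ is $P_1$ or $P_2$, with $s<t$, then
\begin{itemize}
\item[$(*)$] it cannot happen that $s$ has a queue edge to a child on its right and $t$ has a queue edge to a child on its left.
\end{itemize}
Otherwise, by Lemma~\ref{lm:side}, the queue spokes of $s$ go left and those of $t$ go right, and their stack spokes cross as in the proof of Theorem~\ref{thm:ce}.

By $(*)$, no child of $P_1$ or $P_2$ is a queue vertex between its parents. Hence all four vertices of $P_2=\{s,t\}$ and $P_3=\{y,z\}$ are mixed; let $s<t$. By Lemma~\ref{lm:trap}(a), each of $y,z$ lies in $I(s)$ if its stack spoke ends at $s$, and in $I(t)$ if it ends at $t$. Since $y$ and $z$ share $38$ children, Lemma~\ref{lm:trap}(b) shows that their stack spokes end at different vertices. So we may assume that $y\in I(t)$ and $(s,y)\in\Qh$, while $z\in I(s)$ and $(t,z)\in\Qh$.

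As $s$ is inner, it differs from $t^-$ and $t^+$, and Lemma~\ref{lm:trap}(a) applied to $(s,y)$ gives $s\notin I(t)$. Thus the whole interval $I(t)$ lies to the right of $s$, and $s<y$. Symmetrically $z<t$, contrary to $(*)$.
\end{proof}

\section{Discussion}
\label{sect:disc}

All constants above were chosen to keep the arguments short. The graphs of Section~\ref{sect:sub} are large, and we recover the existence statements of~\cite{ABKM20,FKMPR23} but not their particular parameters. For example, the $2$-tree of~\cite{ABKM20} needs four rounds where ours has five.

The graph of Theorem~\ref{thm:ce} is not the smallest counterexample either. Pupyrev~\cite{Pup17} reports one with $37$ vertices, for which he gives no written proof, and a computer search showing that none has $18$ vertices or fewer. The count in Lemma~\ref{lm:count}(c) ignores conflicts between different types. It would be interesting to know whether using them leads to an equally short proof for a graph of about $37$ vertices.

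\end{document}
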